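\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{CorIntro}[ThmIntro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{DefIntro}[ThmIntro]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\sus}{\Sigma}
\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
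\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\indx}{\operatorname{index}}
\newcommand{\HH}{\mathit{HH}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{A cluster category with infinitely many cluster structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cluster category categorifies a cluster algebra once a cluster tilting object has been chosen. We construct a quiver with potential on five vertices for which different choices give the cluster algebras of infinitely many pairwise mutation inequivalent quivers. These algebras lie in one field, and every cluster variable of each is a Laurent polynomial in every cluster of all the others.

The main tool is the index. It shows that a family of mutation classes of cluster tilting objects is organised by the exchange graph of a second, skew-symmetrisable cluster algebra. In particular, four vertices are enough to produce infinitely many mutation classes.

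We also give a criterion which excludes loops and $2$-cycles from the quivers of all cluster tilting objects, whether reachable or not.
\end{abstract}

\maketitle

\section{Introduction}

The index with respect to a cluster tilting object $T$ assigns an integer vector to each object of a $2$-Calabi--Yau category. Dehy--Keller proved that it distinguishes rigid objects and changes like a $g$-vector when $T$ is mutated \cite{DK}, and Fedele--J{\o}rgensen--Shah recently carried much of this theory over to subcategories that need not be cluster tilting \cite{FJS}. Results of this kind support the view that the category is the basic object and $T$ is only a choice of coordinates.

Objects related by mutation do give the same cluster algebra. This article asks how much the cluster algebra can change when they are not so related. We show that one category can give infinitely many cluster algebras.

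For an acyclic quiver there is a single mutation class of cluster tilting objects \cite{BMRRT}, and for a marked surface there are at most two \cite{QZ,Yu}. The standard example with two classes is the Markov quiver \cite[Exam.~4.3]{Pl}; see \cite[Sec.~1.4]{Fei} for a recent account. Both of its classes have the same quiver. Zhou found the corresponding two cluster structures on a variety \cite{Zh}, and Terland found an algebra whose $\tau$-tilting exchange graph has four components \cite{Te}. These are the closest results known to us.

Cluster algebras and $g$-vectors are defined in \cite{FZ1,FZ4}, quivers with potential in \cite{DWZ1}, and their cluster categories in \cite{Am,KY}. The facts we need are collected in Sections~\ref{sec:index} and~\ref{sec:categories}.

\subsection{The categories}
The \emph{Markov quiver} and its potential are
\[
\begin{tikzcd}[column sep=1cm,row sep=0.9cm]
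& 0_2 \arrow[dr,shift left,"{b_1,b_2}"]\arrow[dr,shift right] & \\
0_1 \arrow[ur,shift left,"{a_1,a_2}"]\arrow[ur,shift right] && 0_3 \arrow[ll,shift left,"{c_1,c_2}"]\arrow[ll,shift right]
\end{tikzcd}
\qquad
W=a_1b_1c_1+a_2b_2c_2-a_1b_2c_1a_2b_1c_2 .
\]

\begin{DefIntro}\label{def:A}
Let $p=(p_{ij})_{0\leq i,j\leq n}$ be a skew-symmetric integer matrix, viewed as a quiver. The quiver $Q(p)$ is obtained by replacing the vertex $0$ by the Markov quiver, and each arrow at $0$ by three arrows, one at each of $0_1,0_2,0_3$. If $p$ is acyclic, then $\C(p)$ denotes the cluster category of $(Q(p),W)$.
\end{DefIntro}

\noindent
The category $\C(p)$ is Hom-finite and $2$-Calabi--Yau. No cluster tilting object in it has loops or $2$-cycles in its quiver, by Theorem~\ref{thm:F} below. Hence mutation of cluster tilting objects agrees with mutation of quivers in every mutation class.

\subsection{One category gives infinitely many cluster algebras}
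Take $n=2$, $p_{01}=p_{02}=1$ and $p_{12}=0$. Then $Q(p)$ has five vertices.

\begin{ThmIntro}[=Theorem~\ref{thm:main}]\label{thm:B}
The category $\C(p)$ contains cluster tilting objects $T^{(1)},T^{(2)},\dots$ whose quivers $Q_1,Q_2,\dots$ are pairwise mutation inequivalent.
\end{ThmIntro}

\noindent
The quivers $Q_k$ are explicit. Applying a cluster character turns Theorem~\ref{thm:B} into a statement that does not mention categories.

\begin{ThmIntro}[=Theorem~\ref{thm:laurent}]\label{thm:C}
The field $\BQ(x_1,\dots,x_5)$ contains coefficient-free cluster patterns $\mathcal S_1,\mathcal S_2,\dots$, where $\mathcal S_k$ has a seed with quiver $Q_k$, such that every cluster variable of every $\mathcal S_k$ is a Laurent polynomial over $\BQ$ in every cluster of every $\mathcal S_l$.
\end{ThmIntro}

\subsection{The mutation classes are organised by a second cluster algebra}
The objects $T^{(k)}$ are reached by also allowing the three Markov summands to be exchanged at once, in the sense of Iyama--Yoshino \cite{IY}. The three summands then behave like one vertex of a valued quiver. This is reminiscent of \cite{GLS}, where a symmetric algebra is placed at each vertex to obtain a symmetrisable Cartan matrix.

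Let $\widehat p$ be the matrix obtained from $p$ by multiplying row $0$ by $3$ and column $0$ by $12$. Let $\BT$ be the regular tree, with edges labelled $0,\dots,n$, which carries the cluster pattern of $\widehat p$.

\begin{ThmIntro}[=Theorem~\ref{thm:classes}]\label{thm:D}
Let $p$ be acyclic. There are cluster tilting objects $T(t)$ in $\C(p)$, for $t\in\BT$, with the following properties.
\begin{enumerate}[\textup{(\roman*)}]
\item $T(t)\cong T(t')$ if and only if $t$ and $t'$ have the same cluster.
\item $T(t)$ and $T(t')$ are mutation equivalent if and only if the cluster at $t'$ can be reached from $t$ without mutating at $0$.
\end{enumerate}
\end{ThmIntro}

\begin{CorIntro}[=Corollary~\ref{cor:four}]\label{cor:E}
There is a connected quiver with potential on four vertices whose cluster category has infinitely many mutation classes of cluster tilting objects. The $\tau$-tilting exchange graph of its Jacobian algebra has infinitely many components.
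\end{CorIntro}

We do not claim that every mutation class contains some $T(t)$. Nor do our results decide whether all rigid objects are reachable when the quiver has a reddening sequence, since a quiver containing the Markov quiver has no such sequence \cite{Mu}.

\subsection{Loops and \texorpdfstring{$2$}{2}-cycles can be excluded globally}
Non-degeneracy of a potential controls only the reachable cluster tilting objects, so it is not enough for the theorems above. The following result controls all of them.

\begin{ThmIntro}[=Theorem~\ref{thm:noloops}]\label{thm:F}
Let $(Q,W)$ be a quiver with potential, where $W$ is a finite linear combination of cycles of length at least $3$. Suppose that the Jacobian algebra $J$ is finite-dimensional and that $J/[J,J]$ is spanned by $W$ and the vertex idempotents. Then no cluster tilting object in the cluster category of $(Q,W)$ has a loop or a $2$-cycle in its quiver.
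\end{ThmIntro}

\noindent
The use of $J/[J,J]$ comes from the proof that rigid potentials are non-degenerate \cite{DWZ1}. Our proof uses Connes' operator, whose relation to the class of the potential appears in \cite{VdB}.

\subsection{Conventions}
We work over $\BC$. Paths are composed from left to right, and $[a]_+=\max(a,0)$. Cluster tilting objects are basic. The quiver of $T=\bigoplus T_i$ has an arrow $i\to j$ for each element of a basis of the space of irreducible morphisms $T_i\to T_j$ in $\add T$. The matrix $B_T=(b_{ij})$ counts arrows $i\to j$ minus arrows $j\to i$. Two cluster tilting objects are \emph{mutation equivalent} if they are joined by finitely many mutations at indecomposable summands.

\section{Cluster tilting objects and the index}\label{sec:index}

In this section, $\C$ is an algebraic, Hom-finite, Krull--Schmidt, $2$-Calabi--Yau triangulated category with suspension $\sus$, and $T$ is a cluster tilting object.

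\subsection{Mutation}\label{sec:mutation}
Write $T=U\oplus M$, and let the $M_a$ be the indecomposable summands of $M$. Minimal left and right $\add U$-approximations of $M_a$ give triangles
\begin{equation}\label{eqn:exchange}
M_a\to B_a\to M_a^*\to\sus M_a
\qquad\text{and}\qquad
M_a^\sharp\to B'_a\to M_a\to\sus M_a^\sharp .
\end{equation}
We recall the following from \cite[Secs.~4 and 5]{IY}. In each triangle, the first morphism is a left and the second a right $\add U$-approximation. The objects $M_a^*$ and $M_a^\sharp$ are indecomposable, and $\mu_MT=U\oplus M^*$ is cluster tilting, where $M^*=\bigoplus M_a^*$. The subfactor category
\[
\overline{\C}=\{X\in\C\mid \C(U,\sus X)=0\}/[U]
\]
is triangulated and $2$-Calabi--Yau, and $M$ is cluster tilting in it. Its suspension $\langle1\rangle$ satisfies $M_a\langle1\rangle=M_a^*$ and $M_a\langle-1\rangle=M_a^\sharp$.

Call $M$ \emph{reversible} if $M_a^\sharp\cong M_a^*$ for all $a$. Mutating at $M$ and then at $M^*$ returns $T$ in this case. An indecomposable summand $M=T_i$ is always reversible. If there is no loop at $i$, then $\dim\C(T_i,\sus T_i^*)=1$, and the multiplicities of $T_j$ in $B_i$ and $B_i'$ are the numbers of arrows $i\to j$ and $j\to i$, respectively. If no cluster tilting object has loops or $2$-cycles, then mutation at $T_i$ changes $B_T$ by matrix mutation at $i$ \cite[Thm.~II.1.6]{BIRS}.

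\begin{lem}\label{lem:symmetric}
If $\End(M)/[U]$ is a symmetric algebra, then $M$ is reversible and $\End(M^*)/[U]\cong\End(M)/[U]$.
\end{lem}

\begin{proof}
Let $D$ denote the vector space dual. Serre duality and symmetry give isomorphisms of modules
\[
\overline\C(M,M_a\langle2\rangle)\cong D\overline\C(M_a,M)\cong\overline\C(M,M_a).
\]
The functor $\overline\C(M,-)$ distinguishes the indecomposable objects on which it is non-zero \cite[Prop.~2.1]{KR}. Hence $M_a\langle2\rangle\cong M_a$, that is, $M_a^*\cong M_a^\sharp$. The last claim holds because $\langle1\rangle$ is an autoequivalence.
\end{proof}

Let $S_i$ denote the simple top of the covariant functor $\C(T_i,-)$ on $\add T$. Thus $\dim\Ext^1(S_i,S_j)$ is the number of arrows $i\to j$.

\begin{lem}\label{lem:ext2}
If there is no loop at $i$ and no arrow $j\to i$, then $\Ext^2(S_i,S_j)=0$.
\end{lem}

\begin{proof}
The triangles \eqref{eqn:exchange} for $M=T_i$ give an exact sequence
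\[
\C(B'_i,-)\to\C(B_i,-)\to\C(T_i,-)\to S_i\to0
\]
of functors on $\add T$. Here we use that $\C(B_i',-)\to\C(T_i^*,-)$ is surjective on $\add T$. The first three terms are projective, and $T_j$ is not a summand of $B_i'$.
\end{proof}

\subsection{The index}
Each $L\in\C$ lies in a triangle $V_1\to V_0\to L\to\sus V_1$ with $V_0,V_1\in\add T$. Its \emph{index} is $\indx_T(L)=[V_0]-[V_1]$ in the split Grothendieck group $K_0^{\mathrm{sp}}(\add T)$. We use the following properties.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} If $X\to Y\to Z\to\sus X$ is a triangle and $\C(T,-)$ kills its last morphism, then $\indx_T(Y)=\indx_T(X)+\indx_T(Z)$. See \cite[Prop.~2.2]{Pa1} or \cite[Thm.~F]{FJS}.
\item\label{I2} If $L$ is rigid, then $V_0$ and $V_1$ can be chosen without common summands \cite[Sec.~2]{DK}. In particular, if all coefficients of $\indx_T(L)$ are non-negative, then $L\in\add T$.
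\end{enumerate}

The next lemma is \cite[Thm.~3.1]{DK} when $M$ is indecomposable.

\begin{lem}\label{lem:change}
Let $M$ be reversible, let $T'=\mu_MT$, and let $L$ be rigid. If the coefficients of $\indx_T(L)$ at the $[M_a]$ are all non-negative, then $\indx_{T'}(L)$ is obtained from $\indx_T(L)$ by substituting $[B'_a]-[M_a^*]$ for $[M_a]$. If they are all non-positive, then it is obtained by substituting $[B_a]-[M_a^*]$.
\end{lem}

\begin{proof}
The triangles \eqref{eqn:exchange} give
\[
\indx_{T'}(M_a)=[B_a']-[M_a^*],\qquad \indx_{T'}(\sus M_a)=[M_a^*]-[B_a].
\]
Choose $V_0,V_1$ as in \ref{I2}. In the first case $V_1\in\add U$, so $\C(T',\sus V_1)=0$. By \ref{I1}, $\indx_{T'}(L)=\indx_{T'}(V_0)-[V_1]$. In the second case $V_0\in\add U$. Applying \ref{I1} to $V_0\to L\to\sus V_1\to\sus V_0$ gives $\indx_{T'}(L)=[V_0]+\indx_{T'}(\sus V_1)$.
\end{proof}

In a skew-symmetrisable cluster pattern, moving the initial seed in direction $k$ changes the $g$-vector of a cluster variable by the rule
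\begin{equation}\label{eqn:g}
g_k'=-g_k,\qquad
g_j'=\begin{cases}g_j+[b_{jk}]_+\,g_k&\text{if }g_k\geq0,\\ g_j+[-b_{jk}]_+\,g_k&\text{if }g_k\leq0\end{cases}
\qquad(j\neq k),
\end{equation}
where $(b_{ij})$ is the old initial matrix. Moreover, a cluster variable is determined by its $g$-vector. These statements were conjectured in \cite[Sec.~7]{FZ4} and follow from \cite{GHKK} and \cite{NZ}.

\begin{lem}\label{lem:projection}
Suppose that no cluster tilting object of $\C$ has loops or $2$-cycles. Let $I$ be a set of vertices of the quiver of $T$, and let $T''$ be mutation equivalent to $T$. There is a cluster tilting object $T'$, obtained from $T$ by mutations at vertices in $I$, such that for every summand $L$ of $T''$ the coefficients of $\indx_{T'}(L)$ at the vertices in $I$ are non-negative.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:change}, the index of a rigid object obeys \eqref{eqn:g} under mutation at an indecomposable summand. So the indices of summands of objects mutation equivalent to $T$ are the $g$-vectors of the corresponding cluster monomials.

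Let $\pi_I$ be the projection onto the coordinates in $I$. The \emph{enough $g$-pairs} theorem of Cao--Li \cite{CL} says that, for each seed $t''$, there is a seed $t'$ reached from the initial seed by mutations in $I$ with the following property. For each cluster monomial at $t''$, there is a monomial in the variables of $t'$ indexed by $I$ whose $g$-vector has the same image under $\pi_I$.

Let $T'$ correspond to $t'$. For each $L$ we obtain $L'\in\add T'$ with $\pi_I\indx_T(L)=\pi_I\indx_T(L')$. When $k\in I$, the new coordinates in $I$ given by \eqref{eqn:g} depend only on the old coordinates in $I$. Hence $\pi_I\indx_{T'}(L)=\pi_I\indx_{T'}(L')$, and this vector is non-negative.
\end{proof}

\subsection{Grothendieck groups}
We need two results from \cite{Pa2}, stated for cluster tilting objects without loops.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} The group $K_0(\C)$ is the quotient of $K_0^{\mathrm{sp}}(\add T)$ by the elements $[B_i]-[B_i']$. Thus evaluation on the summands of $T$ identifies $\Hom(K_0(\C),\BZ)$ with the kernel of $B_T$ on integer vectors.
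\item\label{K2} Let $T'$ be any other cluster tilting object, and let $G$ be the matrix whose columns are the indices with respect to $T$ of the indecomposable summands of $T'$. Then $B_T=G\,B_{T'}\,G^{\mathrm t}$.
\end{enumerate}

\section{The Markov quiver and its extensions}\label{sec:categories}

\subsection{Cluster categories}\label{sec:ginzburg}
Let $(Q,W)$ be a quiver with potential whose completed Jacobian algebra $J$ is finite-dimensional. The complete Ginzburg dg algebra $\Gamma$ is generated by the arrows $a$ in degree $0$, reversed arrows $a^*$ in degree $-1$, and loops $t_v$ in degree $-2$. Its differential satisfies
\[
da^*=\partial_aW,\qquad d\Big(\sum_vt_v\Big)=\sum_a(aa^*-a^*a).
\]
The \emph{cluster category} $\C$ is the quotient of $\per\Gamma$ by the dg modules with finite-dimensional total cohomology. The following facts are due to \cite{Am}, \cite[Appendix]{KY} and Keller--Nicol\'as; see \cite[Sec.~5]{IYa}.
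\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} The category $\C$ satisfies the assumptions of Section~\ref{sec:index}. The image of $\Gamma$ is a cluster tilting object with endomorphism algebra $J$.
\item\label{G2} Let $\mathcal F\subseteq\per\Gamma$ consist of the cones of morphisms in $\add\Gamma$. The quotient functor restricts to an equivalence $\mathcal F\to\C$, under which cluster tilting objects correspond to silting objects of $\per\Gamma$ lying in $\mathcal F$.
\end{enumerate}
We choose the side of modules so that the quiver of the image of $\Gamma$ is $Q$.

\subsection{The Markov algebra}
Let $R$ be the completed Jacobian algebra of the Markov quiver with the potential $W$ from the introduction. It is a symmetric algebra of dimension $36$, and each indecomposable projective module has length $12$; see \cite{Lad} or \cite{ES}.

\begin{lem}\label{lem:trace}
The space $R/[R,R]$ is spanned by $W$ and the vertex idempotents.
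\end{lem}

\begin{proof}
Consider the permutations $f=(a_1\,b_1\,c_1)(a_2\,b_2\,c_2)$ and $g=(a_1\,b_2\,c_1\,a_2\,b_1\,c_2)$ of the arrows. The two arrows that can follow an arrow $x$ are $f(x)$ and $g(x)$, and we speak of $f$-steps and $g$-steps accordingly. The relations are
\begin{equation}\label{eqn:relation}
f(x)f^2(x)=g(x)g^2(x)g^3(x)g^4(x)g^5(x).
\end{equation}

A \emph{zigzag} is a path of length $3$ with one step of each kind. Apply \eqref{eqn:relation} to the two arrows forming its $f$-step. They are replaced by a path of five arrows consisting of $g$-steps, whose first and last arrows are parallel to, but different from, the original two. The $g$-step of the zigzag therefore becomes an $f$-step. So each zigzag equals a longer path containing a zigzag. Since the arrow ideal of $R$ is nilpotent, all zigzags vanish.

A cycle that has steps of both kinds, when read cyclically, has a rotation containing a zigzag. It therefore lies in $[R,R]$. The other cycles of positive length are powers of the triangles $xf(x)f^2(x)$ and of the hexagons $xg(x)\cdots g^5(x)$. By \eqref{eqn:relation}, the triangle and the hexagon starting with $x$ are equal. Their product contains a zigzag, so their higher powers vanish. All hexagons are rotations of one another, so all triangles and hexagons have the same class $z$ in $R/[R,R]$. The class of $W$ is $z+z-z=z$.
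\end{proof}

\begin{prop}\label{prop:structure}
If $p$ is acyclic, then the Jacobian algebra $J$ of $(Q(p),W)$ is finite-dimensional. No cluster tilting object of $\C(p)$ has loops or $2$-cycles.
\end{prop}

\begin{proof}
A path in $Q(p)$ cannot leave the Markov quiver and return, and every cycle of positive length lies in the Markov quiver. Since $R$ is finite-dimensional, so is $J$. By Lemma~\ref{lem:trace}, $J/[J,J]$ is spanned by $W$ and the vertex idempotents. Now apply Theorem~\ref{thm:noloops}, whose proof does not depend on Section~\ref{sec:classes}.
\end{proof}

\section{The index and the mutation classes}\label{sec:classes}

\begin{setup}\label{setup}
Throughout this section, $p^\circ$ is an acyclic skew-symmetric integer matrix indexed by $0,\dots,n$, and $\C=\C(p^\circ)$. By Proposition~\ref{prop:structure}, all results of Section~\ref{sec:index} apply, and the quiver of a cluster tilting object $T$ is determined by $B_T$.
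\end{setup}

\subsection{Mutation at the Markov summands}

\begin{defn}
Let $T=M\oplus U$ be cluster tilting, where $M=M_1\oplus M_2\oplus M_3$ and $U=T_1\oplus\dots\oplus T_n$ are decompositions into indecomposables. We say that $T$ has \emph{shape} $p$ if:
\begin{enumerate}[\textup{(\roman*)}]
\item its quiver is $Q(p)$, with $M_a$ at the vertex $0_a$ and $T_j$ at the vertex $j$; and
\item $\End(M)/[U]$ is symmetric, with indecomposable projectives of length $12$.
\end{enumerate}
In this case we put $\mu_0T=\mu_MT$, and $\mu_kT=\mu_{T_k}T$ for $k\geq1$.
\end{defn}

The image of $\Gamma$ has shape $p^\circ$. If $T$ has shape $p$, then $M$ is reversible by Lemma~\ref{lem:symmetric}.

\begin{lem}\label{lem:approx}
Let $T$ have shape $p$. The middle terms in \eqref{eqn:exchange} are
\[
B_a=\bigoplus_{j\geq1}T_j^{\,12[p_{0j}]_+}\qquad\text{and}\qquad B'_a=\bigoplus_{j\geq1}T_j^{\,12[p_{j0}]_+}.
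\]
\end{lem}

\begin{proof}
We compute $B_a$; the computation of $B_a'$ is dual. Let $F=\C(M_a,-)$, restricted to $\add T$, and let $F_U\subseteq F$ consist of the morphisms factoring through $\add U$. Then $\C(B_a,-)\to F_U$ is a projective cover. Since $F$ is projective and $\Hom(F,S_j)=0$ for $j\geq1$, the multiplicity of $T_j$ in $B_a$ is
\[
\dim\Hom(F_U,S_j)=\dim\Ext^1(F/F_U,S_j).
\]
The module $F/F_U$ is an indecomposable projective over $\End(M)/[U]$. So it has $12$ composition factors, each of the form $S_{0_b}$.

If $p_{0j}\leq0$, then $\Ext^1(S_{0_b},S_j)=0$ for all $b$, and the multiplicity is $0$. If $p_{0j}>0$, then there is no arrow $j\to0_b$, so $\Ext^2(S_{0_b},S_j)=0$ by Lemma~\ref{lem:ext2}. Also $\Hom(S_{0_b},S_j)=0$. Thus $\Ext^1(-,S_j)$ is exact on modules with these composition factors, and the multiplicity is $12p_{0j}$.
\end{proof}

Recall that $\widehat p_{0j}=3p_{0j}$, $\widehat p_{j0}=12p_{j0}$ and $\widehat p_{ij}=p_{ij}$ for $i,j\geq1$.

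\begin{prop}\label{prop:shape}
If $T$ has shape $p$ and $0\leq k\leq n$, then $\mu_kT$ has a shape $p'$ satisfying $\widehat{p'}=\mu_k(\widehat p\,)$.
\end{prop}

\begin{proof}
Suppose first that $k\geq1$. The arrows between $k$ and the Markov quiver all point the same way, and each $0_a$ has the same number of them. So quiver mutation at $k$ creates no arrows inside the Markov quiver, and turns $Q(p)$ into $Q(p')$ with $p'=\mu_k(p)$. Matrix mutation at $k$ commutes with multiplying row $0$ or column $0$ by a positive number, so $\widehat{p'}=\mu_k(\widehat p\,)$.

Let $V$ be the sum of the $T_j$ with $j\neq k$. One of the two exchange triangles for $T_k$ has its middle term in $\add V$. If it is $T_k\to B_k\to T_k^*$, then each morphism $T_k\to M$ and each morphism $M\to T_k^*$ factors through $B_k$. If it is $T_k^*\to B_k'\to T_k$, then each morphism $M\to T_k$ and each morphism $T_k^*\to M$ factors through $B_k'$. In both cases
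\[
\End(M)/[V\oplus T_k]=\End(M)/[V]=\End(M)/[V\oplus T_k^*],
\]
so condition (ii) is preserved.

Now suppose that $k=0$. Condition (ii) is preserved by Lemma~\ref{lem:symmetric}. Put $m_j=12[p_{0j}]_+$. By Lemma~\ref{lem:approx}, the matrix $G$ of \ref{K2} fixes $e_j$ for $j\geq1$ and sends $e_{0_a}$ to $-e_{0_a}+\sum_jm_je_j$. Hence $G^2=1$, and $B_{\mu_0T}=GB_TG^{\mathrm t}$. The rows and columns of the matrix of the Markov quiver sum to zero, so the new entries are
\[
b'_{0_a0_b}=b_{0_a0_b},\qquad b'_{0_aj}=-p_{0j},\qquad b'_{ij}=p_{ij}+3m_ip_{0j}+3p_{i0}m_j
\]
for $i,j\geq1$. The last entry equals $\widehat p_{ij}+[-\widehat p_{i0}]_+\,\widehat p_{0j}+\widehat p_{i0}\,[\widehat p_{0j}]_+$, which is the rule for mutating $\widehat p$ at $0$.
\end{proof}

Each $\mu_k$ is an involution. Starting from the image of $\Gamma$, we therefore obtain a cluster tilting object $T(t)$ for each $t\in\BT$. If $p(t)$ is its shape, then $\widehat{p(t)}$ is the exchange matrix at $t$ in the cluster pattern of $\widehat{p^\circ}$.

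\subsection{The coarse index}
Let $T$ have shape $p$, and let $(g_{0_1},g_{0_2},g_{0_3},g_1,\dots,g_n)$ be the coefficients of $\indx_T(L)$. The \emph{coarse index} of $L$ with respect to $T$ is the vector
\[
(g_0,g_1,\dots,g_n),\qquad\text{where } g_0=g_{0_1}+g_{0_2}+g_{0_3}.
\]

\begin{prop}\label{prop:coarse}
Let $t,t'\in\BT$, and let $L$ be an indecomposable summand of $T(t')$ in position $i$, where all three Markov summands count as position $0$.
\begin{enumerate}[\textup{(\roman*)}]
\item The coefficients $g_{0_1},g_{0_2},g_{0_3}$ of $\indx_{T(t)}(L)$ are all non-negative or all non-positive.
\item The coarse index of $L$ with respect to $T(t)$ is the $g$-vector, with respect to $t$, of the $i$th cluster variable at $t'$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (ii) together with the claim that
\[
(g_{0_1},g_{0_2},g_{0_3})\in\BZ(1,1,1)+\{0,\pm e_1,\pm e_2,\pm e_3\}.
\]
The entries of such a triple are integers differing by at most $1$, so the claim implies (i). Both statements are clear for $t=t'$. Assume them at $t$, where the shape is $p$, and move along the edge labelled $k$.

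If $k\geq1$, then Lemma~\ref{lem:change} gives the rule \eqref{eqn:g} for the matrix of $Q(p)$. It adds the same integer to each $g_{0_a}$, which preserves the claim. The sum $g_0$ changes by three times this integer, in agreement with \eqref{eqn:g} for $\widehat p_{0k}=3p_{0k}$.

If $k=0$, then Lemma~\ref{lem:change} applies by (i), and it negates the triple. By Lemma~\ref{lem:approx}, it adds $12[p_{j0}]_+\,g_0$ to $g_j$ if $g_0\geq0$, and $12[-p_{j0}]_+\,g_0$ if $g_0\leq0$. This is \eqref{eqn:g} for $\widehat p_{j0}=12p_{j0}$.
\end{proof}

\subsection{The index separates mutation classes}
For the Markov quiver itself, the following obstruction is the one used in \cite[Exam.~4.3]{Pl}.

\begin{lem}\label{lem:halfspace}
Let $T$ have shape $p$, and let $L$ be a summand of an object mutation equivalent to $T$. Then the coarse index of $L$ with respect to $T$ has $g_0\geq0$.
\end{lem}

\begin{proof}
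Let $I=\{0_1,0_2,0_3\}$. Mutations at vertices in $I$ keep the full subquiver on $I$ isomorphic to the Markov quiver. By \eqref{eqn:g}, mutation at $k\in I$ replaces $g_k$ by $-g_k$ and adds $2g_k$ to exactly one other coordinate in $I$. So it preserves the sum of the coordinates in $I$. By Lemma~\ref{lem:projection}, some sequence of such mutations makes all three coordinates non-negative.
\end{proof}

\begin{thm}[=Theorem~\ref{thm:D}]\label{thm:classes}
Let $t,t'\in\BT$.
\begin{enumerate}[\textup{(\roman*)}]
\item $T(t)\cong T(t')$ if and only if $t$ and $t'$ have the same cluster.
\item $T(t)$ and $T(t')$ are mutation equivalent if and only if there is a vertex $s\in\BT$, joined to $t$ by edges with non-zero labels, that has the same cluster as $t'$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that every summand of $T(t')$ has non-negative coarse index with respect to $T(s)$. By Proposition~\ref{prop:coarse}(i), its index is then non-negative. So $T(t')\in\add T(s)$ by \ref{I2}, and hence $T(t')\cong T(s)$.

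(i) If the clusters agree, then the $g$-vectors at $t'$ with respect to $t$ are standard basis vectors. Proposition~\ref{prop:coarse}(ii) and the first paragraph give $T(t')\cong T(t)$. Conversely, if $T(t')\cong T(t)$, then these $g$-vectors are standard basis vectors, and they determine the cluster variables.

(ii) Edges with non-zero labels correspond to mutations at indecomposable summands, so the condition is sufficient by (i). Conversely, suppose that $T(t')$ is mutation equivalent to $T(t)$. Apply Lemma~\ref{lem:projection} with $I=\{1,\dots,n\}$. It gives a vertex $s$, joined to $t$ by edges with non-zero labels, such that every summand of $T(t')$ has $g_1,\dots,g_n\geq0$ with respect to $T(s)$. Lemma~\ref{lem:halfspace}, applied to $T(s)$, gives $g_0\geq0$. Hence $T(t')\cong T(s)$, and (i) finishes the proof.
\end{proof}

\begin{cor}[=Corollary~\ref{cor:E}]\label{cor:four}
Let $n=1$ and $p^\circ_{01}=1$. Then $\C$ has infinitely many mutation classes of cluster tilting objects, and the exchange graph of support $\tau$-tilting modules over the Jacobian algebra has infinitely many components.
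\end{cor}

\begin{proof}
Here $\widehat{p^\circ}=\left(\begin{smallmatrix}0&3\\-12&0\end{smallmatrix}\right)$. The tree $\BT$ is a line whose edges are labelled $0$ and $1$ alternately. Since $3\cdot12\geq4$, distinct vertices have distinct clusters \cite[Sec.~6]{FZ1}. By Theorem~\ref{thm:classes}, each mutation class contains at most two of the objects $T(t)$. The last claim follows because cluster tilting objects correspond bijectively to support $\tau$-tilting modules, compatibly with mutation \cite[Sec.~4]{AIR}.
\end{proof}

\subsection{Infinitely many mutation classes of quivers}\label{sec:five}
For the rest of Section~\ref{sec:classes}, let $n=2$, $p^\circ_{01}=p^\circ_{02}=1$ and $p^\circ_{12}=0$.

For positive integers $x,y,z$, say that a shape $p$ has \emph{type} $(x,y,z)$ if
\[
(p_{01},p_{20},p_{12})=\pm(x,y,z).
\]
By Proposition~\ref{prop:shape}, the mutations $\mu_1$, $\mu_2$ and $\mu_0$ change the type to
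\begin{equation}\label{eqn:types}
(x,\,xz-y,\,z),\qquad(yz-x,\,y,\,z)\qquad\text{and}\qquad(x,\,y,\,36xy-z),
\end{equation}
respectively, provided that the new entry is positive.

Define $r_0=r_1=1$ and $r_{k+1}=36r_k-r_{k-1}$, giving the sequence $1,1,35,1259,\dots$. It is strictly increasing from $r_1$ on, and consecutive terms are coprime. Applying $\mu_2$ and then $\mu_0$ to the initial object gives type $(1,1,36)$. A further $k\geq1$ mutations, at $1$ and $2$ alternately, give a type with $\{x,y\}=\{r_k,r_{k+1}\}$ and $z=36$. Applying $\mu_0$ once more gives an object $T^{(k)}$ whose type has
\[
\{x,y\}=\{r_k,r_{k+1}\},\qquad z=z_k=36(r_kr_{k+1}-1).
\]
Let $Q_k$ be the quiver of $T^{(k)}$.

\begin{thm}[=Theorem~\ref{thm:B}]\label{thm:main}
The quivers $Q_1,Q_2,\dots$ are pairwise mutation inequivalent.
\end{thm}

\begin{proof}
We first compute the kernel of the matrix of $Q(p)$ for a non-zero shape $p$. Let $\kappa$ lie in the kernel. The three equations at the vertices $0_a$ say that the Markov matrix sends $(\kappa_{0_1},\kappa_{0_2},\kappa_{0_3})$ to a multiple of $(1,1,1)$. The entries of a vector in its image sum to zero, so this multiple is zero. Hence the $\kappa_{0_a}$ have a common value $\kappa_0$, and the equations reduce to $p\,(3\kappa_0,\kappa_1,\kappa_2)^{\mathrm t}=0$. The kernel therefore has rank $1$. If $p$ has type $(x,y,z)$ with $x,y$ coprime and $3\mid z$, then it is generated by
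\begin{equation}\label{eqn:kernel}
(\kappa_0,\kappa_1,\kappa_2)=(z/3,\,y,\,x).
\end{equation}

By \ref{K1}, the group $\Hom(K_0(\C),\BZ)$ is infinite cyclic. Let $\deg$ be a generator. For every cluster tilting object $T$, the degrees of its indecomposable summands form a generator of the kernel of $B_T$, again by \ref{K1}.

For a quiver $Q$ that occurs for a cluster tilting object $T$, let $m(Q)$ be the least non-zero absolute value of an entry of such a generator, taken over all quivers mutation equivalent to $Q$. This is an invariant of the mutation class of $Q$. It equals the least non-zero value of $\lvert\deg L\rvert$, where $L$ runs through the indecomposable summands of the objects mutation equivalent to $T$. It suffices to prove that $m(Q_k)=r_k$.

Choose the sign of $\deg$ so that the Markov summands of $T^{(k)}$ have degree $z_k/3$. Define $v_i$ for $i\in\BZ$ by
\[
v_0=r_k,\qquad v_1=r_{k+1},\qquad v_{i-1}+v_{i+1}=z_kv_i .
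\]
Since $r_{k+1}\geq35$, we have $z_k\geq36(r_{k+1}-1)\geq2r_{k+1}$. So $v_{-1}=z_kr_k-r_{k+1}\geq v_0$. Also $v_1\geq v_0$ and $z_k\geq2$, and induction in both directions gives $v_i\geq r_k$ for all $i$.

By \eqref{eqn:types}, each object $T'$ obtained from $T^{(k)}$ by mutations at $1$ and $2$ has a type with $\{x,y\}=\{v_i,v_{i+1}\}$ and $z=z_k$. The integers $v_i$ and $v_{i+1}$ are coprime, and $T'$ has the same Markov summands as $T^{(k)}$. By \eqref{eqn:kernel}, its summands have degrees $z_k/3$, $v_i$ and $v_{i+1}$. Each of these is at least $r_k$.

Now let $L$ be a summand of an object mutation equivalent to $T^{(k)}$. By Lemma~\ref{lem:projection} with $I=\{1,2\}$, and by Lemma~\ref{lem:halfspace}, there is such a $T'$ with respect to which the coarse index $(g_0,g_1,g_2)$ of $L$ is non-negative. The class of $L$ in $K_0(\C)$ is the image of its index, so
\[
\deg L=g_0\cdot z_k/3+g_1\deg T_1'+g_2\deg T_2' .
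\]
This is $0$ or at least $r_k$. The value $r_k$ is attained by a summand of $T^{(k)}$, so $m(Q_k)=r_k$.
\end{proof}

\subsection{A simultaneous Laurent phenomenon}
Let $T$ be the image of $\Gamma$. The cluster character of \cite{Pa1} assigns to each $L\in\C$ a Laurent polynomial $X_L\in\BZ[x_1^{\pm1},\dots,x_5^{\pm1}]$. We normalise it so that the indecomposable summands of $T$ are sent to $x_1,\dots,x_5$. It has the following properties.
\begin{enumerate}[label=\textup{(X\arabic*)}]
\item\label{X1} $X_L$ is a Laurent monomial times $\sum_ec_e\,x^{\pm B_Te}$, with a fixed sign. Here $e$ runs through dimension vectors of $J$-modules, the $c_e$ are integers and $c_0=1$.
\item\label{X2} $X_{L\oplus N}=X_LX_N$. If $\dim\C(L,\sus N)=1$, then $X_LX_N=X_Y+X_{Y'}$, where $Y$ and $Y'$ are the middle terms of the two non-split triangles with end terms $L$ and $N$.
\item\label{X3} If $d=\dim\C(L,\sus N)>0$, then $d\,X_LX_N$ is an integer linear combination of the $X_Y$, where $Y$ runs through the middle terms of non-split triangles $N\to Y\to L\to\sus N$ and $L\to Y\to N\to\sus L$.
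\end{enumerate}

Property \ref{X3} is a consequence of the multiplication formula \cite[Thm.~1.1]{Pa3}. That formula assumes that the exact sequence of $J$-modules obtained by applying $\C(T,-)$ to a triangle $N\to Y\to L\xrightarrow{\varepsilon}\sus N$ depends constructibly on $\varepsilon$. This is verified for cluster categories in \cite[Sec.~2.5]{Pa3}. Since our $\Gamma$ is completed, we recall why it holds.

Lift $L$ and $\sus N$ to $\mathcal F$, so that every $\varepsilon$ lifts to $\per\Gamma$ by \ref{G2}. The natural map $H^0(Z)\to\C(T,Z)$ is bijective for $Z=\sus^i\Gamma$ with $i\leq1$, and injective for $i=2$ \cite{Am}. By the Five Lemma, it is bijective on the four terms of the lifted triangle. A minimal $A_\infty$-model of $\Gamma$ is finite-dimensional in each degree, and over it the lifts of $Y$ are twisted complexes depending affinely on $\varepsilon$. So $\C(T,Y)$ is a cohomology group of a complex of finite-dimensional spaces. The differential, the action of $J$ and the maps in the exact sequence all depend polynomially on $\varepsilon$, which gives constructibility.

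\begin{thm}[=Theorem~\ref{thm:C}]\label{thm:laurent}
Let $T'=\bigoplus T_i'$ be any cluster tilting object of $\C$. The $X_{T_i'}$ are algebraically independent generators of $\BQ(x_1,\dots,x_5)$, and every $X_L$ is a Laurent polynomial in them over $\BQ$. Consequently, the mutation classes of the objects $T^{(k)}$ give cluster patterns $\mathcal S_k$ with the properties in Theorem~\ref{thm:C}.
\end{thm}

\begin{proof}
The kernel of $B_T$ is generated by the vector with $(\kappa_0,\kappa_1,\kappa_2)=(0,1,-1)$. So it contains no non-zero dimension vector, and \ref{X1} shows that $X_L\neq0$ for every $L$.

We show that $X_L$ is a Laurent polynomial in the $X_{T_i'}$ by induction on
\[
\ell(L)=\dim\C(T',\sus L)=\dim\C(L,\sus T').
\]
If $\ell(L)=0$, then $L\in\add T'$ and $X_L$ is a monomial. Otherwise choose $i$ with $\C(T_i',\sus L)\neq0$. For a non-split triangle $L\to Y\to T_i'\to\sus L$, the map $\C(T',\sus L)\to\C(T',\sus Y)$ is surjective because $T'$ is rigid. It is not injective, since it kills the connecting morphism. Hence $\ell(Y)<\ell(L)$. The dual argument applies to a non-split triangle $T_i'\to Y\to L\to\sus T_i'$. Now apply \ref{X3} with $N=T_i'$ and divide by $d\,X_{T_i'}$.

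Taking for $L$ the summands of $T$, we see that the five elements $X_{T_i'}$ generate $\BQ(x_1,\dots,x_5)$. So they are algebraically independent. By \ref{X2} and Section~\ref{sec:mutation}, mutating $T'$ mutates the seed $\big((X_{T_i'})_i,B_{T'}\big)$. Each mutation class therefore gives a cluster pattern, all of whose cluster variables have the form $X_L$.
\end{proof}

\section{Loops, \texorpdfstring{$2$}{2}-cycles and Connes' operator}\label{sec:connes}

It remains to prove Theorem~\ref{thm:F}. We isolate a property of $\Gamma$ that is invariant under derived equivalence and that fails in the presence of a loop or a $2$-cycle.

\begin{setup}\label{setup:trace}
Let $(Q,W)$ satisfy the hypotheses of Theorem~\ref{thm:F}. Let $\Gamma$ and $\C$ be as in Section~\ref{sec:ginzburg}.
\end{setup}

\subsection{Connes' operator}
Let $A$ be a dg algebra concentrated in degrees $\leq0$. We use ordinary Hochschild homology, computed by the normalised complex, and disregard any topology on $A$. Then $\HH_0(A)=H^0A/[H^0A,H^0A]$. Connes' operator
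\[
\mathsf B\colon\HH_0(A)\to\HH_1(A)
\]
sends the class of an element $x$ of degree $0$ to the class of $1\otimes x$. For elements of degree $0$, the Hochschild boundary is
\begin{equation}\label{eqn:boundary}
\mathsf b(z\otimes x\otimes y)=zx\otimes y-z\otimes xy+yz\otimes x,\qquad \mathsf b(x\otimes y)=xy-yx.
\end{equation}
We use two properties of the condition that $\mathsf B$ vanishes on $\HH_0(A)$.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} It passes to $H^0A$ and to every quotient algebra of $H^0A$. Indeed, $\mathsf B$ is natural and the induced maps on $\HH_0$ are surjective.
\item\label{B2} It is invariant under derived equivalence of dg algebras. More precisely, if an object generates $\per A$ as a thick subcategory, then the mixed complex of its dg endomorphism algebra is quasi-isomorphic to that of $A$ \cite{Ke}.
\end{enumerate}

\begin{lem}\label{lem:connes}
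The operator $\mathsf B$ vanishes on $\HH_0(\Gamma)$.
\end{lem}

\begin{proof}
The space $\HH_0(\Gamma)=J/[J,J]$ is spanned by $W$ and the vertex idempotents. The idempotents lie in a subalgebra which is a product of copies of $\BC$. Its $\HH_1$ is zero, so $\mathsf B$ kills them.

By \eqref{eqn:boundary}, the chains $z\otimes xy$ and $zx\otimes y+yz\otimes x$ are homologous. Applying this repeatedly to the finitely many cycles in $W$ shows that $1\otimes W$ is homologous to $\sum_a\partial_aW\otimes a$.

Consider the chain $\xi=\sum_aa^*\otimes a$ of total degree $2$. Its internal differential is $\sum_a\partial_aW\otimes a$. Its Hochschild boundary is $\sum_a(a^*a-aa^*)=-d\big(\sum_vt_v\big)$. So, for suitable signs, the total differential of $\xi\pm\sum_vt_v$ is $\pm\sum_a\partial_aW\otimes a$. Hence $\mathsf B$ kills $W$.
\end{proof}

\subsection{Excluding loops and \texorpdfstring{$2$}{2}-cycles}

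\begin{lem}\label{lem:algebra}
Let $A$ be a basic finite-dimensional algebra such that $\mathsf B$ vanishes on $\HH_0(A)$. Then the quiver of $A$ has no loops. If moreover $\Ext^2_A(S,S)=0$ for every simple module $S$, then it has no $2$-cycles.
\end{lem}

\begin{proof}
Suppose that $N=\bigoplus_{m\geq0}N_m$ is a graded algebra which is a quotient of $A$, and that $\tau$ is a linear form on $N$ vanishing on $[N,N]$. Let $\delta$ be the derivation acting on $N_m$ as multiplication by $m$. By \eqref{eqn:boundary}, the linear form $x\otimes y\mapsto\tau(x\,\delta(y))$ vanishes on boundaries. By \ref{B1}, each $1\otimes y$ is a boundary. So $\tau(\delta(y))=0$ for all $y$, and $\tau$ vanishes on $N_m$ for all $m>0$.

If $A$ has a loop, then $\BC[x]/(x^2)$ is a quotient of $A$. This algebra is commutative, so the previous paragraph gives a contradiction.

Now suppose that $a\colon i\to j$ and $b\colon j\to i$ form a $2$-cycle. Write $A=\BC Q'/I$ with $I$ admissible, and let $\mathfrak m$ be the arrow ideal. The vanishing of $\Ext^2_A(S_i,S_i)$ means that $e_iIe_i\subseteq I\mathfrak m+\mathfrak mI\subseteq\mathfrak m^3$, and the same holds for $j$. So neither $ab$ nor $ba$ occurs in an element of $I$. Hence $A$ surjects onto the path algebra $N$ of this $2$-cycle modulo the paths of length $3$. The linear form on $N$ with value $1$ on $ab$ and $ba$, and value $0$ on the other paths, vanishes on $[N,N]$. This again contradicts the first paragraph.
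\end{proof}

\begin{thm}[=Theorem~\ref{thm:F}]\label{thm:noloops}
Under Setup~\ref{setup:trace}, no cluster tilting object of $\C$ has a loop or a $2$-cycle in its quiver.
\end{thm}

\begin{proof}
Let $T'$ be cluster tilting, and put $A=\End_\C(T')$. By \ref{G2}, $T'$ lifts to a silting object of $\per\Gamma$ with endomorphism algebra $A$. The dg endomorphism algebra of this lift has no cohomology in positive degrees. So it is quasi-isomorphic to its truncation $\Gamma'$ in degrees $\leq0$, and $H^0\Gamma'=A$.

A silting object generates $\per\Gamma$. By Lemma~\ref{lem:connes} and \ref{B2}, the operator $\mathsf B$ vanishes on $\HH_0(\Gamma')$. By \ref{B1}, it vanishes on $\HH_0(A)$. Lemma~\ref{lem:algebra} shows that there are no loops. Lemma~\ref{lem:ext2} with $j=i$ then gives $\Ext^2(S_i,S_i)=0$ for every $i$. A second application of Lemma~\ref{lem:algebra} shows that there are no $2$-cycles.
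\end{proof}

\end{document}
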